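\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\ML}{\mathscr{M}\!\mathscr{L}}
\newcommand{\XAH}{X_{\mathrm{AH}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\title[Maximal left ideals and extension of operators]{Maximal left
ideals of operators on a Banach space: short proofs by extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

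\begin{abstract}
Let $\B(E)$ be the algebra of bounded operators on a Banach space~$E$.
Dales, Kania, Kochanek, Koszmider and Laustsen studied the following
question: must a finitely-generated maximal left ideal of~$\B(E)$ be
the annihilator of a vector? They reduced it to ideals containing the
finite-rank operators, answered it positively for six classes of
spaces, and showed that there is exactly one exceptional ideal when
$E$ is the direct sum of the Argyros--Haydon space and~$\ell_\infty$.

We give short proofs of these theorems by treating membership of the
ideal as an extension problem. In the positive results, the bounded
approximation property can replace a Schauder basis. The exceptional
ideal turns out to be the ideal of operators that factor
through~$\ell_\infty$, and this explains at once why it is singly
generated and why it is unique.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}
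\noindent
Throughout, $E$ is a non-zero complex Banach space, $\B(E)$ is its
algebra of bounded operators, and $\F(E)$ is the ideal of finite-rank
operators. Each non-zero $x\in E$ determines a left ideal
\[ \ML_x=\{T\in\B(E): Tx=0\}, \]
which is maximal because $\B(E)/\ML_x$ is isomorphic to the simple
module~$E$. Dales, Kania, Kochanek, Koszmider and
Laustsen~\cite{dkkkl} call these ideals \emph{fixed}, and ask:
\begin{quote}
\emph{For which $E$ are all finitely-generated maximal left ideals
of~$\B(E)$ fixed?}
\end{quote}
Their answer consists of the five theorems stated in their
introduction. Our aim is to give simpler proofs of all five, which we
group into three statements. The first combines the two dichotomies
\cite[Theorems~1.1 and~1.3]{dkkkl}.

\begin{theorem}\label{dichotomy}
Let $\LL$ be a closed left ideal of~$\B(E)$. Suppose that $\LL$ is
maximal, or that $\LL$ is finitely generated, or that $E$ is
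reflexive. Then either $\LL\subseteq\ML_x$ for some non-zero $x\in E$,
or $\F(E)\subseteq\LL$, but not both.
\end{theorem}

Maximal left ideals are closed, so each of them is either fixed or
contains~$\overline{\F(E)}$. The last sentence of the next theorem
therefore follows from the one before it.

\begin{theorem}\label{positive}
Suppose that one of the following holds:
\begin{enumerate}
\item $E$ has the bounded approximation property and is complemented
in~$E^{**}$;
\item $E$ is isomorphic to the dual of a space with the bounded
approximation property;
\item $E$ is injective;
\item $E=c_0(\I)\oplus H$ for a set~$\I$ and a Hilbert space~$H$,
where either summand may be zero;
\item $E$ is infinite-dimensional, and each operator on~$E$ is a
scalar multiple of the identity plus a strictly singular operator;
\item $E=C(K)$, where the compact Hausdorff space~$K$ has no isolated
points, and each operator on~$E$ is a multiplication operator plus a
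weakly compact operator.
\end{enumerate}
Then no proper, finitely-generated left ideal of~$\B(E)$
contains~$\overline{\F(E)}$. In particular, all finitely-generated
maximal left ideals of~$\B(E)$ are fixed.
\end{theorem}

This includes \cite[Theorem~1.4]{dkkkl}, where a Schauder basis is
assumed in~(i) and~(ii). The third statement combines
\cite[Theorems~1.5 and~1.6]{dkkkl}. In it, $\XAH$ is the space of
Argyros and Haydon~\cite{ah}, and operators on a direct sum are
written as matrices $T=(T_{j,k})_{j,k=1}^2$.

\begin{theorem}\label{negative}
Let $E=\XAH\oplus\ell_\infty$, and set
\begin{align*}
\K_1&=\{T\in\B(E): T_{1,1}\text{ is compact}\},\\
\W_2&=\{T\in\B(E): T_{2,2}\text{ is weakly compact}\}.
\end{align*}
\begin{enumerate}
\item $\K_1$ is a two-sided ideal of codimension one, and hence is
maximal both as a left and as a two-sided ideal. As a left ideal, it
is singly generated and not fixed.
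\item Apart from~$\K_1$, all finitely-generated maximal left ideals
of~$\B(E)$ are fixed.
\item $\W_2$ is a maximal two-sided ideal, and no finitely-generated
maximal left ideal contains it.
\end{enumerate}
\end{theorem}

As in~\cite{dkkkl}, we assemble the generators of a left ideal~$\LL$
into one operator $\Psi\colon E\to E^n$. If $\F(E)\subseteq\LL$, then
$\Psi$ is an embedding, and $\LL$ consists of the operators that
extend from~$E$ to~$E^n$. The simplifications are as follows.
\begin{itemize}
\item Such an ideal contains every operator that factors through an
injective space (Lemma~\ref{injective}). This one observation gives
both the generator of~$\K_1$ and its uniqueness. The proof of
uniqueness in~\cite[Theorem~7.7]{dkkkl} uses inessential operators, a
theorem of Gonz\'alez, and semi-Fredholm perturbation theory.
\item In Theorem~\ref{positive}(i)--(ii), the open mapping theorem
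replaces the construction of diagonal operators
in~\cite[5.5--5.7]{dkkkl}, and one argument covers both cases.
\item Case~(iv) is reduced directly to Sobczyk's theorem. It no longer
needs perturbation theory or Granero's theorem~\cite{granero} that
copies of~$c_0(\I)$ in~$c_0(\I)$ are complemented.
\item Case~(vi) is read off from the generators, without a
classification of the maximal left ideals.
\end{itemize}
The proofs of the three theorems use no result of~\cite{dkkkl}, but
they do retain several of its ideas. Our proofs of
Theorem~\ref{dichotomy} and of case~(v) are condensed versions of the
original arguments. The weak$^*$ limit in Lemma~\ref{dual} and the
factorization of compact operators through~$\XAH^{**}$ also come
from~\cite{dkkkl}. Passing from uniformly bounded extensions of
finite-rank operators to a limit is a familiar step in the theory of
locally complemented subspaces (see \cite{kalton,cgs}), and splitting
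an operator into countable blocks is a standard device in
non-separable sequence spaces.

The subject is motivated by the conjecture of Dales and
\.Zelazko~\cite{dz} that an infinite-dimensional unital Banach algebra
always has a maximal left ideal which is not finitely generated. The
counting argument in~\cite[Section~3]{dkkkl} that addresses this
conjecture is independent of the theorems above, and we do not revisit
it. Among later work, Kania and Laustsen~\cite{kl} found a separable
space with a non-fixed, finitely-generated maximal left ideal, using a
specially constructed subspace of~$\XAH$. White~\cite{white}
classified the weak$^*$-closed left ideals of~$\B(E)$ for
reflexive~$E$ with the approximation property; this is closely related
to the reflexive case of Theorem~\ref{positive}(i).

\section{Preliminaries}
\noindent
Operators are bounded and linear, and finite direct sums carry the
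maximum norm. We write $y\otimes\lambda$ for the operator
$x\mapsto\langle x,\lambda\rangle y$. A space has the \emph{bounded
approximation property} if its identity operator is the pointwise
limit of a bounded net of finite-rank operators; Hilbert spaces and
spaces with a Schauder basis have this property. A space~$Y$ is
\emph{injective} if every operator into~$Y$ from a closed subspace of
a Banach space extends to the whole space. Equivalently, every
isomorphic copy of~$Y$ in a Banach space is complemented. The
space~$\ell_\infty$ is injective.

Beyond basic functional analysis, we use the following published
results.
\begin{itemize}
\item[(A)] (Sobczyk; see \cite[Theorem~2.5.8]{ak}.) For
countable~$\I$, an operator into~$c_0(\I)$ from a closed subspace of a
separable Banach space extends to the whole space with at most twice
the norm.
\item[(B)] (Kato; see \cite[Section~2.c]{lt}.) The strictly singular
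operators, that is, those which are bounded below on no
infinite-dimensional subspace, form an operator ideal. If $S\in\B(E)$
is strictly singular, then $I_E+S$ is Fredholm, and hence invertible
modulo~$\F(E)$.
\item[(C)] (Pe\l czy\'nski~\cite{pel}.) Weakly compact operators
on~$C(K)$ are strictly singular.
\item[(D)] (Rosenthal; see \cite[Proposition~2.f.4]{lt}.) An operator
from~$\ell_\infty$ into a Banach space is either weakly compact or
bounded below on a subspace isomorphic to~$\ell_\infty$.
\item[(E)] (Argyros and Haydon~\cite{ah}.) The dual of~$\XAH$ is
isomorphic to~$\ell_1$, and each operator on~$\XAH$ is a scalar
multiple of the identity plus a compact operator.
\end{itemize}

Suppose that $T_1,\ldots,T_n$ generate the left ideal~$\LL$
of~$\B(E)$, and define $\Psi\colon E\to E^n$ by
$\Psi x=(T_1x,\ldots,T_nx)$. Then
\begin{equation}\label{ideal}
\LL=\{S\Psi: S\in\B(E^n,E)\}.
\end{equation}
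For $\lambda\in E^*$ and non-zero $y\in E$, we have
\begin{equation}\label{rankone}
y\otimes\lambda\in\LL\quad\Longleftrightarrow\quad
\lambda\in\operatorname{im}\Psi^*.
\end{equation}
Indeed, $y\otimes\Psi^*\nu=(y\otimes\nu)\Psi$. Conversely, if
$y\otimes\lambda=S\Psi$ and $\langle y,\mu\rangle=1$, then
$\lambda=\Psi^*S^*\mu$.

\begin{lemma}\label{injective}
Let $\LL$ and $\Psi$ be as above.
\begin{enumerate}
\item If $\F(E)\subseteq\LL$, then $\Psi$ is bounded below.
\item If $\Psi$ is bounded below, then $\LL$ contains every operator
on~$E$ that factors through an injective space.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{rankone}, $\Psi^*$ is surjective.

(ii) Let $U\colon E\to Y$ and $V\colon Y\to E$ be operators, with $Y$
injective. The operator $\Psi x\mapsto Ux$ extends from~$\Psi(E)$ to
an operator $S\colon E^n\to Y$, and $VU=(VS)\Psi\in\LL$.
\end{proof}

\section{Proof of the Dichotomy Theorem~\ref{dichotomy}}
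\noindent
The alternatives exclude each other because no non-zero vector is
annihilated by all of~$\F(E)$.

Suppose first that $\LL$ is maximal and does not contain~$\F(E)$, say
$x\otimes\lambda\notin\LL$. By maximality,
$I_E-R(x\otimes\lambda)\in\LL$ for some $R\in\B(E)$, and $y=Rx$ is
non-zero because $\LL$ is proper. If $Ty=0$, then
$T=T(I_E-y\otimes\lambda)\in\LL$. Thus $\LL$ contains the maximal left
ideal~$\ML_y$, and so equals it.

In the other two cases, suppose that no~$\ML_x$ contains~$\LL$, and
consider the norm-closed subspace
\[ N=\{\lambda\in E^*: y\otimes\lambda\in\LL\text{ for all }y\in E\}. \]
It contains $T^*\mu$ for all $T\in\LL$ and $\mu\in E^*$, since
$y\otimes T^*\mu=(y\otimes\mu)T$. Hence $N$ separates the points
of~$E$, that is, $N$ is weak$^*$-dense. It is also weak$^*$-closed.
This is clear if $E$ is reflexive. If $\LL$ is finitely generated,
then $N=\operatorname{im}\Psi^*$ by~\eqref{rankone}, and the closed
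range theorem applies. Therefore $N=E^*$, which means that
$\F(E)\subseteq\LL$.\qed

\section{The `classical' cases of Theorem~\ref{positive}}
\noindent
In this section and the next, $\LL$ is a left ideal which is generated
by $T_1,\ldots,T_n$ and contains~$\overline{\F(E)}$. By
Lemma~\ref{injective}(i), there is $\varepsilon>0$ such that
\begin{equation}\label{below}
\|\Psi x\|\ge\varepsilon\|x\|\qquad(x\in E).
\end{equation}
We must show that $I_E\in\LL$.

\begin{lemma}\label{dual}
Let $P\in\B(E)$ be a projection whose range~$Y$ satisfies
condition~\textup{(i)} or~\textup{(ii)} of
Theorem~\textup{\ref{positive}}. Then $P\in\LL$.
\end{lemma}

\begin{proof}
There are a Banach space~$F$, an operator $U\colon Y\to F^*$ with a
left inverse~$V$, and a bounded net $(R_\alpha)$ in~$\F(Y)$ such that
$UR_\alpha y\to Uy$ weak$^*$ for each $y\in Y$. In case~(i), take
$F=Y^*$ and the canonical embedding. In case~(ii), identify $Y$
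with~$F^*$ and take the adjoints of an approximating net for~$F$.

By~\eqref{ideal}, the map $S\mapsto S\Psi$ takes the Banach space
\[ \bigl\{S\in\B(E^n,E): S\Psi\in\overline{\F(E)}\bigr\} \]
onto~$\overline{\F(E)}$. The open mapping theorem thus gives a bounded
net $(S_\alpha)$ with $S_\alpha\Psi=R_\alpha P$. Fix an ultrafilter
containing the tails of the index set, and let $Wz$ be the weak$^*$
limit of $UPS_\alpha z$ along it. Then $W\colon E^n\to F^*$ is an
operator with $W\Psi=UP$, so that $P=(VW)\Psi\in\LL$.
\end{proof}

\begin{lemma}\label{czero}
Let $E=c_0(\I)\oplus\ell_2(\J)$ for disjoint sets $\I$ and~$\J$. Then
$\LL$ contains the coordinate projection~$P$ onto~$c_0(\I)$.
\end{lemma}

\begin{proof}
Elements of~$E$ and of $E^*=\ell_1(\I)\oplus\ell_2(\J)$ have countable
support. Hence each row and each column of the matrix of~$T_j$ with
respect to the unit vectors has only countably many non-zero entries.
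Join two points $\gamma,\delta\in\I\cup\J$ if some~$T_j$ has a
non-zero entry at $(\gamma,\delta)$ or $(\delta,\gamma)$. Each
connected component~$C$ of this graph is countable, and the coordinate
projection~$Q_C$ commutes with every~$T_j$. So $\Psi$ maps $E_C=Q_CE$
into the separable space~$E_C^n$. By~\eqref{below} and~(A), there is
an operator
\[ S_C\colon E_C^n\to c_0(\I\cap C)\quad\text{with}\quad
\|S_C\|\le2/\varepsilon,\quad S_C\Psi x=Px\quad(x\in E_C). \]
Given $z=(z_j)\in E^n$, put $z_C=(Q_Cz_j)\in E_C^n$, and let $Sz$ be
the function on~$\I$ that agrees with $S_Cz_C$ on each $\I\cap C$. For
every $\eta>0$, only finitely many~$C$ satisfy $\|z_C\|>\eta$, and so
$Sz\in c_0(\I)$. Thus $S\in\B(E^n,E)$, and $P=S\Psi\in\LL$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{positive}(i)--(iv)}]
For (i) and~(ii), apply Lemma~\ref{dual} with $P=I_E$. For~(iii),
apply Lemma~\ref{injective}(ii). In case~(iv), $\LL$ contains the
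projection onto~$H$ by Lemma~\ref{dual} and the projection
onto~$c_0(\I)$ by Lemma~\ref{czero}, and their sum is~$I_E$.
\end{proof}

\section{The `exotic' cases of Theorem~\ref{positive}}
\noindent
Since $\F(E)\subseteq\LL$, it suffices by~(B) to find a strictly
singular operator~$S$ with $I_E+S\in\LL$.

\begin{proof}[Proof of Theorem~\textup{\ref{positive}(v)}]
Write $T_j=\alpha_jI_E+S_j$ with $S_j$ strictly singular.
By~\eqref{below}, $\Psi$ is not strictly singular, so some $\alpha_j$
is non-zero. Then $I_E+\alpha_j^{-1}S_j\in\LL$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{positive}(vi)}]
By~(C), we can write $T_j=M_{g_j}+S_j$, where $M_{g_j}$ is
multiplication by $g_j\in C(K)$ and $S_j$ is strictly singular.
Consider the open set
\[ O=\bigl\{k\in K:\max\nolimits_j|g_j(k)|<\varepsilon/2\bigr\}. \]
If $f\in C(K)$ vanishes outside~$O$, then \eqref{below} gives
$\max_j\|S_jf\|\ge\varepsilon\|f\|/2$. As the operator
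$(S_1,\ldots,S_n)\colon E\to E^n$ is strictly singular, these
functions form a finite-dimensional space. By Urysohn's lemma, $O$ is
finite, and hence empty because $K$ has no isolated points. The
functions $h_j=\overline{g_j}\big/\sum_i|g_i|^2$ therefore belong
to~$C(K)$, and
\[ I_E+\sum_{j=1}^nM_{h_j}S_j=\sum_{j=1}^nM_{h_j}T_j\in\LL.\qedhere \]
\end{proof}

\section{The exceptional ideal and the proof of Theorem~\ref{negative}}
\noindent
Let $X=\XAH$ and $E=X\oplus\ell_\infty$. By~(E), $X$ is separable and
non-reflexive, and $X^{**}\cong\ell_\infty$. By separability and~(D),
every operator from~$\ell_\infty$ to~$X$ is weakly compact.

\begin{lemma}\label{factor}
$\K_1$ is the set of operators on~$E$ that factor
through~$\ell_\infty$.
\end{lemma}

\begin{proof}
These operators form a two-sided ideal~$\G$, since
$\ell_\infty\oplus\ell_\infty\cong\ell_\infty$. It is proper, for
otherwise $I_X$ would factor through~$\ell_\infty$ and so be weakly
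compact. Let $T\in\K_1$. As $T_{1,1}$ is compact, $T_{1,1}^{**}$ takes
its values in~$X$, so $T_{1,1}$ factors through
$X^{**}\cong\ell_\infty$. Each of the other three entries of~$T$
has~$\ell_\infty$ as its domain or codomain. Hence $\K_1\subseteq\G$.
By~(E), $\K_1$ has codimension one in~$\B(E)$, and so $\K_1=\G$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{negative}}]
(i) We have just seen that $\K_1$ is a two-sided ideal of codimension
one. It contains~$\F(E)$, so it is not fixed. The composition
\[ J\colon\ E\hookrightarrow X^{**}\oplus\ell_\infty\cong\ell_\infty
\hookrightarrow E \]
is bounded below and belongs to~$\K_1$. By Lemmas~\ref{injective}(ii)
and~\ref{factor}, the left ideal generated by~$J$ contains~$\K_1$, and
therefore equals it.

(ii) A non-fixed, finitely-generated maximal left ideal
contains~$\F(E)$ by Theorem~\ref{dichotomy}. By Lemmas~\ref{injective}
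and~\ref{factor}, it contains~$\K_1$, and therefore equals it.

(iii) Let $\W(\ell_\infty)$ be the ideal of weakly compact operators
on~$\ell_\infty$. For $S,T\in\B(E)$, the operator
$(ST)_{2,2}-S_{2,2}T_{2,2}=S_{2,1}T_{1,2}$ is weakly compact. Hence
$T\mapsto T_{2,2}+\W(\ell_\infty)$ is a homomorphism onto the non-zero
algebra $\B(\ell_\infty)/\W(\ell_\infty)$, with kernel~$\W_2$. This
algebra is simple: if $R\in\B(\ell_\infty)$ is not weakly compact,
then by~(D) there is $U\in\B(\ell_\infty)$ such that $RU$ is bounded
below, and $RU$ has a left inverse because $\ell_\infty$ is injective.
So $\W_2$ is a maximal two-sided ideal. It contains~$\F(E)$, and so
lies in no fixed ideal. It also contains the projection onto~$X$, and
so does not lie in~$\K_1$. The conclusion follows from~(ii).
\end{proof}

\begin{remark}
The same argument settles the case $E=c_0\oplus\ell_\infty$, which was
left open in~\cite[Section~5]{dkkkl}. The inclusion $\K_1\subseteq\G$
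in Lemma~\ref{factor} used only that $X^{**}\cong\ell_\infty$, so it
holds for $X=c_0$. As in~(ii), a non-fixed, finitely-generated maximal
left ideal of $\B(c_0\oplus\ell_\infty)$ would therefore contain
every~$T$ for which $T_{1,1}$ is compact. However,
\cite[Proposition~7.8]{dkkkl} states that no finitely-generated
maximal left ideal contains all of these operators. Hence all
finitely-generated maximal left ideals of $\B(c_0\oplus\ell_\infty)$
are fixed.
\end{remark}

\end{document}
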